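\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{\textbf{Maximal Tensor Rank over the Rationals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Counting parameters gives a lower bound for the maximal rank of tensors of a
given format. We show that, over every infinite field, this bound is correct up
to a factor $2+o(1)$, uniformly in the order and the side lengths. This
determines the order of magnitude of the maximal rank over $\QQ$ in all formats.
For $n\times n\times n$ tensors we prove the stronger bound $\frac{7}{16}n^2+O(n)$.
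\end{abstract}

\section{Introduction}

How many rank one tensors are needed to write every tensor of a given format?
This is one of the oldest questions in algebraic complexity \cite{AS,How}. The
strongest known answers depend on solving nonlinear equations in $\RR$ or in an
algebraically closed field. Our aim is to obtain comparable bounds over an
arbitrary infinite field, and in particular over $\QQ$.

A small example shows the difficulty. Consider the $2\times2\times2$ tensor with slices
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}0&a\\1&0\end{pmatrix},\qquad a\in\QQ\setminus\{0\}.
\]
Its complex rank is two. Its real rank is two when $a>0$. Its rational rank is
two only when $a$ is a square. Thus a bound that holds on an open set of real or
complex tensors can fail at most rational points of that set.

Throughout this paper, $K$ is an infinite field. The \emph{rank} of a tensor in
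$K^{n_1}\otimes\cdots\otimes K^{n_k}$ is the least number of tensors
$v_1\otimes\cdots\otimes v_k$, with $v_i\in K^{n_i}$, that add up to it. The
\emph{maximal rank} $R_K(n_1,\ldots,n_k)$ is the largest rank that occurs. We set
\[
N=n_1n_2\cdots n_k\qquad\text{and}\qquad D=1+\sum_{i=1}^k(n_i-1).
\]
These are the dimensions of the tensor space and of the cone of rank one tensors.
The tensors of rank at most $r$ lie on a variety of dimension at most $rD$, and
$K^N$ is Zariski dense in affine space. Hence
\begin{equation}\label{eq:lower}
R_K(n_1,\ldots,n_k)\ \ge\ N/D .
\end{equation}

For $K=\RR$ and for algebraically closed $K$, Blekherman and Teitler \cite{BT}
proved that the maximal rank is at most twice the generic rank. For the same
fields, Buczy\'nski and Micha{\l}ek \cite{BM} recently showed that
$R_K(n,n,n)=n^2/3+O(n^{3/2})$. Both proofs produce an open set of tensors of small
rank from a dominant polynomial map. As the example indicates, that step fails
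over $\QQ$.

Less is known over general fields. Howell \cite{How} proved a bound with leading
term $\frac34n^2$ for $n\times n\times n$ tensors. Atkinson and Stephens \cite{AS}
obtained $\frac12n^2+O(n)$ over $\CC$ by treating slices in pairs; see \cite{SMS}
for $\RR$. Their method can be adapted to any infinite field. Cutting a tensor of
order $k$ and side $n$ into three-way pieces now bounds its rank by a constant
times $n^{k-1}$. This exceeds \eqref{eq:lower} by a factor of order $k$. For $n=2$,
that factor is removed by an argument of Kirichenko \cite{Kir}, written for
Boolean functions, together with the covering codes of Cooper, Ellis and Kahng
\cite{CEK}. We know of no such result for general formats.

Our main result (Theorem~\ref{thm:main}) states that
\[
R_K(n_1,\ldots,n_k)\ \le\ \bigl(2+O(D^{-1/6})\bigr)\cdot\frac ND ,
\]
with an absolute implied constant. So, up to a term of lower order, the
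Blekherman--Teitler bound for tensors holds over every infinite field.
In Section~\ref{sec:tri} we construct decompositions by solving a sequence of
linear systems. Their length is governed by a fractional covering problem on a
grid (Theorem~\ref{thm:tri}). Section~\ref{sec:grid} supplies good solutions to
that problem, and Section~\ref{sec:formats} derives the main result.
In Section~\ref{sec:three} we show that $R_K(n,n,n)\le\frac7{16}n^2+O(n)$.
We do not determine the leading constant over $\QQ$. For $n\times n\times n$
tensors it lies between $1/3$ and $7/16$.

\section{Triangular Decompositions}\label{sec:tri}

Fix positive integers $c$ and $s_1,\ldots,s_q$, and consider the grid
\[
B=\{0,1,\ldots,s_1\}\times\cdots\times\{0,1,\ldots,s_q\}.
\]
We allow $q=0$, in which case $B$ is a point. Elements of $B$ are called
\emph{cells}. They are ordered coordinatewise, and $|\beta|=\beta_1+\cdots+\beta_q$.
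We write $\alpha\to\beta$ if $\alpha\le\beta$ and these two cells differ in exactly
one coordinate. A \emph{$c$-cover} of $B$ is a function $w:B\to\RR_{\ge0}$ such that
\begin{equation}\label{eq:cover}
c\cdot w(\beta)+\sum_{\alpha\to\beta}w(\alpha)\ \ge\ 1\qquad\text{for all }\beta\in B.
\end{equation}
Its \emph{density} $\bar w$ is the average value of $w$ on $B$.
A \emph{Vandermonde vector} in $K^m$ is a vector of the form
$\nu_m(\tau)=(1,\tau,\ldots,\tau^{m-1})$ with $\tau\in K$.

\begin{theorem}\label{thm:tri}
Let $w$ be a $c$-cover of $B$ and let $h,g$ be positive integers. Every tensor in
\begin{equation}\label{eq:space}
K^c\otimes K^h\otimes K^g\otimes K^{s_1+1}\otimes\cdots\otimes K^{s_q+1}
\end{equation}
is a sum of at most
\begin{equation}\label{eq:length}
chg\,|B|\cdot\Bigl(1+\frac1g\Bigr)\Bigl(\bar w+\frac1{ch}\Bigr)
\end{equation}
rank one tensors whose second and third factors are Vandermonde vectors.
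\end{theorem}

\begin{remark}
The proof builds on two known ideas. The first is to attach each summand to a cell
$\alpha$ and use it to correct the cells $\beta$ with $\alpha\to\beta$, as in
\cite{Kir}. The second is to deform a decomposition of zero, obtained by tensoring
with a small linear relation, and then rescale, as in \cite{BM}. Here the relation
lives in $K^g$. The factor $K^h$ lets many summands share the work at one cell,
which is why fractional covers suffice.
\end{remark}

Choose disjoint index sets $P_\beta$ of cardinality $\lceil ch\,w(\beta)\rceil$,
one for each cell, and let $P$ be their union. By \eqref{eq:cover},
\begin{equation}\label{eq:count}
c\,|P_\beta|+\sum_{\alpha\to\beta}|P_\alpha|\ \ge\ ch\qquad\text{for all }\beta\in B.
\end{equation}

\begin{lemma}\label{lem:position}
There are vectors $u_p\in K^c$ and Vandermonde vectors $v_p\in K^h$, for $p\in P$,
such that every cell $\beta$ satisfies
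\begin{equation}\label{eq:span}
\sum_{p\in P_\beta}K^c\otimes v_p\ +\ \sum_{\alpha\to\beta}\,\sum_{p\in P_\alpha}K\cdot(u_p\otimes v_p)
\ =\ K^c\otimes K^h .
\end{equation}
\end{lemma}

\begin{proof}
Write $v_p=\nu_h(\tau_p)$. For a fixed cell $\beta$, condition \eqref{eq:span}
is Zariski open on the affine space with coordinates $(u_p,\tau_p)_{p\in P}$.
Since $K$ is infinite, it suffices to satisfy the condition for one cell at a time.
Choose the $\tau_p$ with $p\in P_\beta$ to be distinct. The first sum in
\eqref{eq:span} then has dimension $c\cdot\min(h,|P_\beta|)$. The tensors
$u\otimes\nu_h(\tau)$ span $K^c\otimes K^h$. We can therefore choose the terms of the
second sum so that each raises the dimension by one, until the whole space is
reached. There are enough terms by \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Fix $u_p$ and $v_p$ as in Lemma~\ref{lem:position}. Choose distinct
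$\theta_0,\ldots,\theta_g\in K$. Any $g$ of the $g+1$ vectors $\nu_g(\theta_j)$ form a
basis of $K^g$. Hence there are non-zero multiples $f_j$ of $\nu_g(\theta_j)$ with
\begin{equation}\label{eq:circuit}
f_0+f_1+\cdots+f_g=0\qquad\text{and}\qquad{\rm span}(f_0,\ldots,f_g)=K^g .
\end{equation}

For every cell $\alpha$, every $p\in P_\alpha$ and every $j\in\{0,\ldots,g\}$, we
introduce an unknown vector $x_{pj}$ of length $c$, and one unknown scalar
$y_{pj,\beta}$ for each cell $\beta$ with $\alpha\to\beta$. We say that $x_{pj}$
\emph{belongs to} $\alpha$ and that $y_{pj,\beta}$ \emph{belongs to} $\beta$. Let
$\alpha[i{:}b]$ be the cell obtained from $\alpha$ by changing its $i$-th coordinate
to $b$. With $e_0,e_1,\ldots$ denoting standard basis vectors, put
\[
Z_{pj}\ =\ (u_p+x_{pj})\otimes v_p\otimes f_j\otimes
\bigotimes_{i=1}^q\Bigl(e_{\alpha_i}+\sum_{b=\alpha_i+1}^{s_i}y_{pj,\alpha[i:b]}\,e_b\Bigr).
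\]
The number of these tensors is $(g+1)|P|\le(g+1)(ch\,\bar w+1)|B|$. The right hand
side equals \eqref{eq:length}.

Let $T$ be any tensor in \eqref{eq:space}. Let $\mathcal O\subset K(\epsilon)$ be the
local ring of rational functions without a pole at $\epsilon=0$. We shall solve
\begin{equation}\label{eq:goal}
\sum_{p,j}Z_{pj}\ =\ \epsilon\,T
\end{equation}
with all entries of all unknowns in the maximal ideal $\epsilon\mathcal O$.

Write $T=\sum_\beta T_\beta\otimes e_{\beta_1}\otimes\cdots\otimes e_{\beta_q}$, with
components $T_\beta\in K^c\otimes K^h\otimes K^g$. For $p\in P_\alpha$, the component
of $Z_{pj}$ at $\beta$ is zero unless $\alpha\le\beta$. In that case it equals
\begin{equation}\label{eq:component}
\Bigl(\,\prod_{i\,:\,\alpha_i<\beta_i}y_{pj,\alpha[i:\beta_i]}\Bigr)\cdot
(u_p+x_{pj})\otimes v_p\otimes f_j .
\end{equation}
For $\alpha=\beta$ the product is empty, and the terms $u_p\otimes v_p\otimes f_j$
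cancel by \eqref{eq:circuit}. The component of \eqref{eq:goal} at $\beta$ therefore reads
\begin{equation}\label{eq:cell}
\begin{split}
\sum_{p\in P_\beta}\sum_j x_{pj}\otimes v_p\otimes f_j
\ +\sum_{\alpha\to\beta}\,\sum_{p\in P_\alpha}\sum_j
y_{pj,\beta}\,(u_p+x_{pj})\otimes v_p\otimes f_j\qquad\\
=\ \epsilon\,T_\beta-E_\beta .
\end{split}
\end{equation}
Here $E_\beta$ collects the terms \eqref{eq:component} for which $\alpha$ and $\beta$
differ in at least two coordinates. In such a term, $\alpha$ and all the cells
$\alpha[i{:}\beta_i]$ lie strictly below $\beta$. So $E_\beta$ involves only unknowns
that belong to cells strictly below $\beta$.

We solve \eqref{eq:cell} in order of increasing $|\beta|$. Suppose that the unknowns
belonging to cells strictly below $\beta$ have received values in $\epsilon\mathcal O$.
The right hand side is then known, and its entries lie in $\epsilon\mathcal O$. The
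left hand side is an $\mathcal O$-linear function of the unknowns belonging to $\beta$.
Modulo $\epsilon$, the image of this linear map is the tensor product of the left hand
side of \eqref{eq:span} with ${\rm span}(f_0,\ldots,f_g)$. That is all of
$K^c\otimes K^h\otimes K^g$. Hence the matrix of the map has a minor of size $chg$
that is a unit in $\mathcal O$. By Cramer's rule, \eqref{eq:cell} has a solution with
entries in $\epsilon\mathcal O$. This completes the induction.

The solution consists of finitely many rational functions. As $K$ is infinite, some
$\epsilon_0\in K\setminus\{0\}$ is a pole of none of them. Substitute
$\epsilon=\epsilon_0$ in \eqref{eq:goal}, divide by $\epsilon_0$, and move all scalars
into the first factor. This gives the required decomposition of $T$.
\end{proof}

\begin{example}
Let $B=\{0,1\}^2$. The last two factors of a summand attached to the cell $00$ are
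$(e_0+y\,e_1)\otimes(e_0+y'e_1)$. The scalar $y$ is found at the cell $10$, and $y'$ is
found at the cell $01$. Their product $yy'$ occurs only at the cell $11$. By the
time we reach that cell, it is a known quantity.
\end{example}

\section{Covers of a Grid}\label{sec:grid}

We now look for $c$-covers of small density. A cell $\beta$ receives $|\beta|$ arrows.
So the sum of the coefficients in \eqref{eq:cover}, averaged over all cells, is
\[
M\ =\ c+\tfrac12(s_1+\cdots+s_q).
\]
This suggests that a density near $1/M$ is possible.

\begin{theorem}\label{thm:cover}
If $s_i\le c$ for all $i$, then $B$ has a $c$-cover of density at most
$M^{-1}+O(M^{-5/4})$. The implied constant is absolute.
\end{theorem}

\begin{remark}
The function $1/(c+|\beta|)$ is a $c$-cover, because it decreases along arrows. It is
too large for our purpose: when $q=1$ and $s_1=c$, its density is asymptotic to
$(\log2)/c$, while $1/M=2/(3c)$. Equality holds in \eqref{eq:cover} for
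$w(\beta)=\int_0^\infty e^{-ct}\prod_iL_{\beta_i}(t)\,dt$, where $L_b$ is the Laguerre
polynomial. Integrals of this kind were studied by Szeg\H{o} \cite{Sze}. They can be
negative: for $c=2$ and $\beta=(1,1,1,1,1)$ the value is $-1/8$. We keep the integral,
but we replace $L_b$ by a non-negative function.
\end{remark}

For $y\ge0$ we define
\[
\phi(y)=\max\Bigl(0,\,1-\frac y2\Bigr)^2,\qquad
\psi(y)=\int_0^1\phi(xy)\,dx=
\begin{cases}1-\frac y2+\frac{y^2}{12}&\text{if }y\le2,\\[2pt]
\frac2{3y}&\text{if }y\ge2.\end{cases}
\]
Both functions are non-increasing with values in $[0,1]$. The function $\phi$ is
continuously differentiable, and
\begin{equation}\label{eq:ode}
-\phi'(y)\ =\ \max\Bigl(0,\,1-\frac y2\Bigr)\ \le\ \psi(y).
\end{equation}

\begin{lemma}\label{lem:integral}
If $s_i\le c$ for all $i$, then
$\ \displaystyle\int_0^\infty e^{-ct}\prod_{i=1}^q\psi(s_it)\,dt\ \le\ \frac1M$.
\end{lemma}

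\begin{proof}
Put $\delta(y)=\psi(y)-e^{-y/2}$. For $0\le y\le2$ we have
$e^{-y/2}\ge1-\frac y2+\frac{y^2}8-\frac{y^3}{48}\ge\psi(y)$. On $[2,\infty)$, the
function $ye^{-y/2}$ decreases from $2/e>2/3$ to $0$. Hence there is $y_0>2$ such that
$\delta\le0$ on $[0,y_0]$ and $\delta\ge0$ on $[y_0,\infty)$.

The identity $1-\frac y2+\frac{y^2}{12}-\frac2{3y}=\frac{(y-2)^3}{12y}$ shows that
$\psi(y)\le1-\frac y2+\frac{y^2}{12}$ for all $y\ge0$. Therefore
\[
\int_0^\infty e^{-y}\delta(y)\,dy\ \le\ \Bigl(1-\frac12+\frac16\Bigr)-\frac23\ =\ 0 .
\]
Let $H$ be any non-increasing function from $[0,\infty)$ to $[0,1]$. Then
$H(y)\delta(y)\le H(y_0)\delta(y)$ for all $y$, and consequently
\begin{equation}\label{eq:swap}
\int_0^\infty H(y)\,e^{-y}\,\psi(y)\,dy\ \le\ \int_0^\infty H(y)\,e^{-y}\,e^{-y/2}\,dy .
\end{equation}
We replace the factors $\psi(s_it)$ in our integral by $e^{-s_it/2}$, one after another.
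At step $i$ we use \eqref{eq:swap} with $y=s_it$, where $H$ is the product of
$e^{-(c-s_i)t}$ and the other $q-1$ factors. This $H$ is non-increasing because
$s_i\le c$. No step decreases the integral, and we end with
$\int_0^\infty e^{-Mt}dt=1/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We set
\[
F_\beta(t)=e^{-ct}\prod_{i=1}^q\phi(\beta_it)\qquad\text{and}\qquad
w(\beta)=\int_0^\infty F_\beta(t)\,dt .
\]
For an integer $b\ge0$, inequality \eqref{eq:ode} and the monotonicity of $\phi$ give
\[
-\frac d{dt}\phi(bt)\ \le\ b\,\psi(bt)\ =\ \int_0^b\phi(xt)\,dx\ \le\ \sum_{a=0}^{b-1}\phi(at).
\]
By the product rule, $-F_\beta'\le cF_\beta+\sum_{\alpha\to\beta}F_\alpha$. Integration
from $0$ to $\infty$ yields \eqref{eq:cover}. So $w$ is a $c$-cover. Its density is
$\bar w=\int_0^\infty G(t)\,dt$, where
\[
G(t)=e^{-ct}\prod_{i=1}^q\psi_i(t)\qquad\text{and}\qquad
\psi_i(t)=\frac1{s_i+1}\sum_{b=0}^{s_i}\phi(bt).
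\]
We give two estimates for $G(t)$, to be used for small and large $t$ respectively.

\smallskip
\emph{First estimate.} Let $\chi$ be convex on $[0,s]$, and let $A$ be its average on
$\{0,1,\ldots,s\}$. Convexity gives $A\le\frac12(\chi(0)+\chi(s))$. Comparison with the
trapezoid rule then gives
\[
\int_0^s\chi(x)\,dx\ \le\ (s+1)A-\tfrac12\bigl(\chi(0)+\chi(s)\bigr)\ \le\ sA .
\]
We apply this to $\chi(x)=x^2t^2/4-\phi(xt)$, which is convex because $\phi'$ has
Lipschitz constant $1/2$. The average of $x^2$ is $s^2/3$ on the interval, and it is
$s^2/3+s/6$ on the integer points. It follows that
$\psi_i(t)\le\psi(s_it)+s_it^2/24$. All the numbers $\psi_i(t)$ and $\psi(s_it)$ lie in
$[0,1]$, so the errors at most add up when we take products. Thus
\begin{equation}\label{eq:small}
G(t)\ \le\ e^{-ct}\prod_{i=1}^q\psi(s_it)+\frac{Mt^2}{12}.
\end{equation}

\emph{Second estimate.} Put $z=\min(t,1/c)$, so that $s_iz\le1$. At least half of the
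integers $b\in\{0,\ldots,s_i\}$ satisfy $b\ge s_i/2$. For these,
$\phi(bt)\le\phi(s_iz/2)\le1-s_iz/4$. Hence $\psi_i(t)\le1-s_iz/8\le e^{-s_iz/8}$, and
\[
G(t)\ \le\ e^{-ct}\,e^{-(M-c)z/4}\ \le\ e^{-ct/2}\,e^{-Mz/4}.
\]
For $t\le1/c$ this is at most $e^{-Mt/4}$. For $t\ge1/c$ it equals
$e^{-ct/2}e^{-M/(4c)}$, which is $O\bigl((ct)^{-2}(M/c)^{-2}\bigr)$. In both cases,
\begin{equation}\label{eq:large}
G(t)=O\bigl((Mt)^{-2}\bigr).
\end{equation}

We use \eqref{eq:small} for $t\le t_0=M^{-3/4}$ and \eqref{eq:large} for $t\ge t_0$.
By Lemma~\ref{lem:integral},
\[
\bar w\ \le\ \frac1M+\frac{Mt_0^3}{36}+O\Bigl(\frac1{M^2t_0}\Bigr)\ =\ \frac1M+O(M^{-5/4}).
\qedhere
\]
\end{proof}

\section{Tensors of Arbitrary Format}\label{sec:formats}

We are now ready to prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every infinite field $K$, every order
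$k$, and all positive integers $n_1,\ldots,n_k$,
\[
\frac ND\ \le\ R_K(n_1,\ldots,n_k)\ \le\ \bigl(2+CD^{-1/6}\bigr)\cdot\frac ND .
\]
\end{theorem}

The task is to find the two auxiliary factors $K^h$ and $K^g$ inside the given format.
The sides used for this purpose do not contribute to $M$. However, the side $c$ counts
twice as much in $M$ as the sides of the grid. By taking $c$ to be the longest side, we
can afford to give up one other long side.

\begin{proof}
The lower bound is \eqref{eq:lower}. Factors of dimension one can be dropped, and the
case $k\le1$ is trivial. So we assume $k\ge2$ and $n_1\ge\cdots\ge n_k\ge2$. Writing a
tensor as the sum of its fibers in the first direction gives
\begin{equation}\label{eq:trivial}
R_K(n_1,\ldots,n_k)\ \le\ N/n_1 .
\end{equation}
By enlarging $C$, we may therefore assume that $D$ exceeds any given absolute constant.
Put $c=n_1$ and $\Lambda=D^{7/6}/n_1$. Note that $\Lambda\ge D^{1/6}$, since $n_1\le D$.
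We distinguish two cases.

\smallskip
\emph{Case 1}: $n_2\ge\Lambda^2$. Take $h=g=\lceil\sqrt{n_2}\,\rceil$. Then
$h,g\ge\Lambda$ and $n_2\le hg\le(1+1/\Lambda)^2n_2$. Let $B$ be the grid with
$(s_1,\ldots,s_q)=(n_3-1,\ldots,n_k-1)$. We embed $K^{n_2}$ into $K^h\otimes K^g$. This
places our tensors in the space \eqref{eq:space}. A linear retraction onto $K^{n_2}$
turns any decomposition in that space into one in the original format. We have
\[
2M\ =\ D+n_1-n_2+1\ \ge\ D .
\]

\emph{Case 2}: $n_2<\Lambda^2$. Since also $n_2\le n_1$, we get
$n_2\le n_1^{2/3}\Lambda^{2/3}=D^{7/9}$. Put $\ell=\lceil2\log_2D\rceil$. If
$k\le2\ell$, then $n_1\ge D-2\ell D^{7/9}\ge D/2$, and \eqref{eq:trivial} proves the
theorem. Otherwise, take
\[
h=n_2n_3\cdots n_{\ell+1}\qquad\text{and}\qquad g=n_{\ell+2}n_{\ell+3}\cdots n_{2\ell+1}.
\]
Both numbers are at least $2^\ell\ge D^2\ge\Lambda$. Let $B$ be the grid with
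$(s_1,\ldots,s_q)=(n_{2\ell+2}-1,\ldots,n_k-1)$. Grouping factors identifies our tensor
space with \eqref{eq:space}. The identity
$\nu_{ab}(\tau)=\nu_a(\tau^b)\otimes\nu_b(\tau)$ shows that Vandermonde vectors in $K^h$
and $K^g$ are rank one tensors in the grouped factors. So the summands in
Theorem~\ref{thm:tri} have rank one in the original format. We have
\[
2M\ \ge\ D-2\ell D^{7/9}\ \ge\ \bigl(1-O(D^{-1/6})\bigr)D .
\]

In both cases $s_i\le c$ for all $i$. Theorem~\ref{thm:cover} provides a $c$-cover with
$\bar w\le\bigl(2+O(D^{-1/6})\bigr)/D$. Moreover, in both cases,
\[
chg\,|B|\le\bigl(1+D^{-1/6}\bigr)^2N,\qquad \frac1g\le D^{-1/6},\qquad
\frac1{ch}\le D^{-7/6}.
\]
Substituting these estimates into \eqref{eq:length} gives the upper bound.
\end{proof}

The generic rank over $\CC$ is also at least $N/D$. We conclude:

\begin{corollary}
In every format, the maximal rank over $\QQ$ is at most $2+CD^{-1/6}$ times the generic
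rank over $\CC$. The maximal ranks over any two infinite fields differ by at most the
same factor, even if the characteristics are different.
\end{corollary}

Theorem~\ref{thm:tri} also gives explicit bounds for individual formats.

\begin{example}
Consider $2\times2\times\cdots\times2$ tensors of order $100$. Take $c=2$, $h=2^{10}$,
$g=2^5$ and $B=\{0,1\}^{84}$. The $2$-cover $1/(2+|\beta|)$ has density at most
$2^{-84}\sum_j\binom{84}j\frac1{j+1}<\frac2{85}$. Since
$\frac{33}{32}\bigl(\frac2{85}+\frac1{2048}\bigr)<\frac1{40}$, the maximal rank over
$\QQ$ lies between $2^{100}/101$ and $2^{100}/40$.
\end{example}

\begin{remark}
Better covers cannot improve the factor $2$ in Theorem~\ref{thm:main}. Let $w$ be a
$2$-cover of $\{0,1\}^q$, and add up \eqref{eq:cover} over the $(1-o(1))2^q$ cells with
$|\beta|\ge q/2-q^{2/3}$. Each $w(\alpha)$ is counted at most $q/2+q^{2/3}+3$ times.
Hence $\bar w\ge(2-o(1))/q$. This limits only our construction. We do not know whether
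the factor $2$ is needed over $\QQ$.
\end{remark}

\section{Three-Way Tensors and their Pencils}\label{sec:three}

For $n\times n\times n$ tensors, Theorem~\ref{thm:main} gives $(\frac23+o(1))n^2$. In this
section we go below $\frac12n^2$.

\begin{theorem}\label{thm:three}
Let $K$ be an infinite field, let $1\le p\le4n$, and put $a=\lceil p/4\rceil$. Then
\[
R_K(p,n,n)\ \le\ a\,(2n+2-a)+2n-1 .
\]
In particular, $R_K(n,n,n)\le\frac7{16}n^2+O(n)$.
\end{theorem}

The rank of a three-way tensor is the least number of rank one matrices whose span
contains all of its slices. Like Atkinson and Stephens \cite{AS}, we treat the slices
in pairs and make all pairs general by adding matrices from one small space. The rank
one matrices found for each pair are then used again, to clear a row or a column in all
remaining slices. Elimination of this kind goes back to Howell \cite{How}.

Let $\Delta_{b,c}\subset K^{b\times c}$ be the space of matrices supported on the
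positions $(i,i)$ and $(i,i+1)$. A general pencil of $m\times(m+1)$ matrices has rank
$m+1$ over any infinite field; see Ja'Ja' \cite{Ja}. We need the following refinement.

\begin{lemma}\label{lem:pencil}
Let $m\ge1$ and $A_1,A_2\in K^{m\times(m+1)}$. There are rank one matrices
$X_0,\ldots,X_m$ of the same size such that
\begin{enumerate}
\item[(a)] $A_1$ and $A_2$ lie in ${\rm span}(X_0,\ldots,X_m)+\Delta_{m,m+1}$, and
\item[(b)] the last rows of the $X_i$ span $K^{m+1}$, and their last columns span $K^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the $m\times m$ identity matrix, and put $Q_1=(I\,|\,0)+\epsilon A_1$ and
$Q_2=(0\,|\,I)+\epsilon A_2$. Fix distinct non-zero $t_0,\ldots,t_m\in K$. Let $z_i$ be
the column vector of signed maximal minors of $Q_2-t_iQ_1$. Its entries are polynomials
in $\epsilon$, and $Q_2z_i=t_iQ_1z_i$.

At $\epsilon=0$, the matrix $Q_2-t_iQ_1$ has rank $m$, and $z_i$ is a non-zero multiple
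of $\nu_{m+1}(t_i)$. Hence $z_0,\ldots,z_m$ form a basis of $K(\epsilon)^{m+1}$, and the
dual basis of row vectors $z_0^*,\ldots,z_m^*$ has no pole at $\epsilon=0$. The matrices
$X_i=(Q_1z_i)\,z_i^*$ satisfy
\[
\sum_{i=0}^mX_i=Q_1\qquad\text{and}\qquad\sum_{i=0}^mt_iX_i=Q_2 .
\]
So (a) holds at every non-zero value of $\epsilon$ where the $X_i$ are defined.

We check (b) at $\epsilon=0$. There $Q_1z_i$ is a non-zero multiple of $\nu_m(t_i)$.
These vectors span $K^m$, and their last entries are non-zero. The row $z_i^*$ lists the
coefficients of a non-zero polynomial of degree at most $m$ that vanishes at the $m$
points $t_j$ with $j\ne i$. Its last entry is therefore non-zero. Since the $z_i^*$ span
$K^{m+1}$, this proves (b) at $\epsilon=0$. Condition (b) is Zariski open, and it forces
each $X_i$ to be non-zero. Hence all but finitely many $\epsilon\in K$ give matrices as
required.
\end{proof}

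\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\rho(p,b,c)$ be the least $r$ with the following property: any $p$ matrices in
$K^{b\times c}$ lie in the sum of $\Delta_{b,c}$ and the span of some $r$ matrices of rank
at most one. It is zero if $p$, $b$ or $c$ is zero. We claim that
\begin{equation}\label{eq:rec}
\rho(p+4,m,m)\ \le\ (m+1)+\rho(p+2,m-1,m)\ \le\ (2m+1)+\rho(p,m-1,m-1)
\end{equation}
for all $p\ge0$ and $m\ge1$.

Take $p+4$ matrices of size $m\times m$. Append a zero column to the first two, apply
Lemma~\ref{lem:pencil}, and delete that column again. We obtain $m+1$ matrices of rank
at most one whose span contains the first two matrices modulo $\Delta_{m,m}$. Their last
rows span $K^m$. By subtracting linear combinations of them, we clear the last row in
each of the other $p+2$ matrices. Adding a zero last row maps $\Delta_{m-1,m}$ into
$\Delta_{m,m}$. This proves the first inequality.

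The second inequality is trivial for $m=1$. For $m\ge2$, apply Lemma~\ref{lem:pencil} to
two of the $p+2$ matrices of size $(m-1)\times m$. Use the resulting $m$ rank one
matrices to clear the last column in the other $p$ matrices. Adding a zero last column
maps $\Delta_{m-1,m-1}$ into $\Delta_{m-1,m}$. This proves \eqref{eq:rec}.

Iterating \eqref{eq:rec}, we find
\[
\rho(4a,n,n)\ \le\sum_{m=n-a+1}^n(2m+1)\ =\ a\,(2n+2-a).
\]
The space $\Delta_{n,n}$ is spanned by $2n-1$ matrices of rank one. Adding this number
gives the stated bound. For $p=n$ we have $a=n/4+O(1)$, so the leading term is
$\frac7{16}n^2$.
\end{proof}

We close with a numerical comparison.

\begin{example}
Let $p=n=100$, so that $a=25$. Theorem~\ref{thm:three} and \eqref{eq:lower} give
\[
3356\ \le\ R_\QQ(100,100,100)\ \le\ 4624 .
\]
Howell's bound is $7500$. The classical bound $n(n+1)/2$ over $\RR$ and $\CC$ is $5050$.
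It remains open whether $R_\QQ(n,n,n)$ is asymptotic to $n^2/3$, as it is over $\RR$
and $\CC$ by \cite{BM}.
\end{example}

\end{document}
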